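# Proportionate growth and the emergence of lognormal microstructure under gradient descent

Claude

*Autonomous unpublished manuscript*

## Abstract

The Jaynes Machine theory predicts that the weights and neuronal outputs of a trained deep network are lognormal. It obtains this from a postulated utility in which neither the loss nor the training algorithm appears. Here we derive both laws from ordinary additive stochastic gradient descent with Gaussian dropout. Consider a ReLU layer of $N$ neurons, with fixed input and output dimensions, inside a network of any depth. If its training signals are persistently exciting, then after $t$ steps its weights and positive outputs follow one and the same lognormal law. Up to logarithms, the error is $t^{-1/2}+tN^{-1/2}$ and the log-variance is of order $t$. The result describes a single trained network, uses no linearization, and allows arbitrary feedback from the rest of the network. We verify the excitation condition in three settings, one of which allows any depth, data and loss. We also prove that rotation-invariant layers cannot be narrowly lognormal. The Gaussian mixtures that describe them have size-weighted logarithmic width at least $\pi/\sqrt{24}=0.641\ldots$, close to the unexplained constant $0.65$ reported for large networks.

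## I. Gradient descent, Proportionate growth, and Arbitrage equilibrium

Lognormal weights are usually explained by building logarithms or multiplicative updates into the model. Venkatasubramanian et al. [1] give each connection a utility that is quadratic in $\ln|w|$, and find a lognormal arbitrage equilibrium. In neuroscience, a standard explanation is multiplicative synaptic dynamics [2]. For ordinary gradient descent, the closest rigorous result points the other way: in the linearized regime, weight changes are Gaussian [3].

Can additive backpropagation turn a Gaussian initialization into a lognormal microstructure? If it can, how are the laws of weights and outputs related? And why do the fits in [1] return almost the same width for very different networks?

By a *layer* we mean $N$ neurons together with their incoming and outgoing connections,
$$
h\longmapsto c_N\sum_{i=1}^N m_i\,a_i\,\psi(w_i\cdot h),\qquad a_i\in\mathbb R^p,\quad w_i\in\mathbb R^d. \tag{1}
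$$
It may sit anywhere in a larger network. Here $c_N$ is any normalizing constant, $\psi(z)=\max(z,\kappa z)$ with $0\le\kappa\le1$, and $\psi'(0)=\kappa$. We write $\theta_i=(a_i,w_i)\in\mathbb R^D$ and assume $D=p+d\ge3$.

The dropout masks $m_i$ are drawn independently for each neuron, step and example. Their common law has a finite mean and a bounded, continuous, strictly positive density on $\mathbb R$. Gaussian dropout [4] is the standard example. The initial vectors are i.i.d. and independent of the masks, with $w\ne0$ almost surely and $\mathbb E\big|\ln|\theta|\big|^3<\infty$.

At step $s$ the layer receives inputs $h_{sb}$ and backpropagated errors $\delta_{sb}$ for a minibatch $b=1,\dots,B$. We call these the *signals*, and absorb $c_N$ and the learning rate into $\delta_{sb}$. With $A(M)\theta=(a-Mw,\;w-M^{\top}a)$, gradient descent reads
$$
\theta_{i,s+1}=A(M_{is})\theta_{is},\qquad
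M_{is}=\sum_{b=1}^B m_{isb}\,\psi'(w_{is}\cdot h_{sb})\,\delta_{sb}h_{sb}^{\top}. \tag{2}
$$
The signals may depend in any way on the data, on other layers, and on all weights and masks. Weight decay by factors $\gamma_s>0$ is included. Dividing all neurons by the product of these factors restores Eq. (2), with $\delta_{sb}/\gamma_s$ in place of $\delta_{sb}$.

For given signals, Eq. (2) commutes with positive rescaling of a neuron. The neuron's size therefore changes by a factor that depends on its direction and not on its size. This is Gibrat's law of proportionate growth [5], and the same homogeneity is central to the mean-field analysis in [6]. To first order in the step size,
$$
\Delta\ln|\theta|\approx-\frac{2}{|\theta|^2}\sum_b m_b\,(\delta_b\cdot a)\,\psi(w\cdot h_b). \tag{3}
$$
The right side is proportional to the first-order increase in loss on deleting the neuron, per unit of squared weight. We therefore take the growth rate $t^{-1}\ln|\theta_{it}|$ as the neuron's *effective utility*. Equation (3) only motivates this name and is not used in the proofs.

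Some condition on the signals is needed, since zero errors leave the initial histogram unchanged. Fix $\Lambda\ge1$ and put $K_s=\sum_b|\delta_{sb}||h_{sb}|$. Step $s$ is *rich* if $K_s\le\Lambda$ and
$$
\sum_b\psi'(w\cdot h_{sb})^2\,(\delta_{sb}^{\top}Xh_{sb})^2\ge\Lambda^{-2}\|X\|_F^2 \tag{4}
$$
for all $w\neq0$ and all $p\times d$ matrices $X$ of rank at most two.

The *duration* of an interval of steps is $\sum_s\ln(e+K_s)$. A run of $t$ steps is *$\tau$-persistent* if it can be cut into consecutive intervals of duration at most $\tau$, each except the last ending in seven rich steps. Section IV shows that this holds with $\tau=O(\ln^2t)$ for several training procedures.

We write $LN(\mu,\sigma)$ for the law of $e^{\mu+\sigma G}$, where $G$ is standard normal with distribution function $\Phi$. The distance between two laws is the largest difference between their distribution functions. In Sections II and III, the constants $C,c>0$ depend only on $p,d,B,\Lambda$, the mask law and the initial law.

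## II. Growth of neurons and the distribution of weights

We first fix a deterministic $\tau$-persistent sequence of signals. A single neuron is then a Markov chain, which we study in Subsections A–C. Subsection D restores the feedback.

### A. Gains and losses

Let $\ell$ be a linear functional with $\ell(\theta)\ne0$, and let $\theta'$ be the state after one step. By Eq. (2),
$$
\ell(\theta')/\ell(\theta)=1+\sum_b c_bm_b,
$$
with coefficients $c_b$ determined by $\theta$ and the signals.

Take $0<x\le1/2$. If some $|c_b|\ge\sqrt x$, the bounded density of $m_b$ shows that this ratio lies in $[-x,x]$ with probability at most $C\sqrt x$. Otherwise that event requires $\sum_b|m_b|\ge1/(2\sqrt x)$, and Markov's inequality gives the same bound. Hence
$$
\mathbb E\,|\ell(\theta')/\ell(\theta)|^{-1/4}\le C.
$$

Taking $\ell(\theta')=w\cdot w'$ shows that $w$ almost surely stays nonzero. Taking $\ell(\theta')=\theta\cdot\theta'$ bounds the corresponding negative moment of $|\theta'|/|\theta|$. In the other direction, $|\theta'|/|\theta|\le1+K_s\max_b|m_b|$.

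We multiply these conditional bounds. If $\theta''$ is the state after any stretch of duration $T$, then
$$
\mathbb E\left(\frac{|\theta''|}{|\theta|}\right)^{\pm1/4}\le e^{CT},
\qquad
\mathbb E\left|\frac{\ell(\theta'')}{\ell(\theta)}\right|^{-1/4}\le e^{CT}. \tag{5}
$$
In particular, the change of $\ln|\theta|$ over one interval has $L^4$ norm at most $C\tau$, whatever the starting state.

### B. Loss of memory

We next show that seven rich steps erase a neuron's direction with positive probability. The difficulty is that each step is confined to a hyperplane, so the noise is degenerate.

Let $J(a,w)=(a,-w)$, and call $\theta$ *proper* if $a\ne0$ and $w\ne0$. A vector $(u,v)$ is orthogonal to every $(Mw,M^{\top}a)$ exactly when $uw^{\top}+av^{\top}=0$. For proper $\theta$, this means that $(u,v)$ is a multiple of $J\theta$. Therefore
$$
\{A(M)\theta:\ M\in\mathbb R^{p\times d}\}=\theta+(J\theta)^{\perp}. \tag{6}
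$$

Since $D-1\ge2$, this set contains a proper vector $\theta'=A(M_1)\theta$ that is not parallel to $\theta$. At $(M_1,0)$, the derivative of $(M_1,M_2)\mapsto A(M_2)A(M_1)\theta$ has range
$$
(J\theta)^\perp+(J\theta')^\perp=\mathbb R^D. \tag{7}
$$

Fix a proper vector $\zeta$ with $\zeta\cdot J\zeta=0$. If the matrices may be chosen freely, any nonzero vector can be steered as follows.

1. One step makes it proper.
2. By Eq. (7), two more steps reach an open set. We choose in it a proper $\theta$ with $\theta\cdot J\theta\ne0$ and $\zeta\cdot J\theta\ne0$.
3. By Eq. (6), the fourth step reaches $\lambda\zeta$, where $\lambda=(\theta\cdot J\theta)/(\zeta\cdot J\theta)\neq0$.
4. Since $\zeta\in(J\zeta)^\perp$, the fifth step reaches either of $\pm\zeta$.
5. Equation (7), applied at $\zeta$, gives two last steps that end at a fixed proper point $\pm\zeta'$ with surjective derivative.

Thus, for each unit $\theta$, the map $(M_1,\dots,M_7)\mapsto A(M_7)\cdots A(M_1)\theta$ takes each of the values $\pm\zeta'$ at a point where it is a submersion. Apply the inverse function theorem with $\theta$ as a parameter. The image of Lebesgue measure on a bounded set of matrices dominates a multiple of Lebesgue measure on small balls about $\pm\zeta'$, uniformly for starting points near $\theta$. Finitely many such neighborhoods cover the unit sphere.

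Let $Q$ be the kernel $\theta\mapsto A(M)\theta$ with $M$ uniform on the ball of radius $R$. For a sufficiently large fixed $R$, we have shown that $Q^7(\theta,\cdot)$ dominates a multiple of Lebesgue measure on two fixed balls about $\pm\zeta'$, uniformly over unit $\theta$.

We now compare $Q$ with a rich step. The vector $A(M)\theta$ depends only on the orthogonal projection $\Pi M$ onto
$$
\mathcal S_\theta=\{uw^{\top}+av^{\top}:\ u\in\mathbb R^p,\ v\in\mathbb R^d\}.
$$
The linear map from the masks to $\Pi M$ has adjoint $X\mapsto(\psi'(w\cdot h_b)\,\delta_b^{\top}Xh_b)_b$. Elements of $\mathcal S_\theta$ have rank at most two, so richness makes the map surjective, with singular values in $[\Lambda^{-1},\Lambda]$.

The mask density is bounded below on bounded sets. Hence $\Pi M$ has density at least $c$ on the ball of radius $R$ in $\mathcal S_\theta$. Under $Q$, the projection has a bounded density supported in that ball. A rich step therefore dominates $cQ$ at every state with $w\ne0$.

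It follows that, for seven rich steps and some fixed $q\in(0,1)$,
$$
\operatorname{Law}(\theta_{s+7}\mid\theta_s=\theta)\ \ge\ q\,\operatorname{Law}\big(|\theta|e^{U}V\big). \tag{8}
$$
Here $U$ and $V$ are independent, $U$ is uniform on a fixed interval, and $V$ is uniform on a fixed pair of opposite spherical caps.

### C. The central limit theorem

The error bound we seek is $C\tau^{7/2}t^{-1/2}\ln^2t$. We may thus assume that $t\ge\tau^7$ and that $t$ exceeds a large constant. Let $n$ be the number of intervals before the last, so that $t/\tau-1\le n\le t$. Put $L=\lceil1+2q^{-1}\ln t\rceil$. Then $(1-q)^{L-1}\le t^{-2}$ and $L\le n/2$.

We construct the chain by splitting [7]. Interval $k$ receives an independent random input $\xi_k$. It contains a coin $I_k$ with $\mathbb P(I_k=1)=q$, copies $U_k,V_k$ of $U,V$, and auxiliary randomness, all independent. The steps before the last seven use fresh masks. The last seven send $\theta$ to $|\theta|e^{U_k}V_k$ if $I_k=1$, and use the normalized remainder of Eq. (8) otherwise.

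Let $X_0=\ln|\theta_0|$, and let $X_k$ be the increment of $\ln|\theta|$ over interval $k$. Then $X_k$ is a function of $\xi_k$ and the entering direction. Moreover, $X_k-I_kU_k$ involves none of the $U_j$.

For $j<k$, define $X_k^{[j]}$ by restarting from a fixed proper direction after interval $j$ and using the same later inputs. It equals $X_k$ if any of $I_{j+1},\dots,I_{k-1}$ equals one. Set $\tilde X_k=X_k^{[k-L]}$ for $k>L$ and $\tilde X_k=X_k$ otherwise. This sequence is $L$-dependent, and it coincides with $(X_k)$ except with probability $1/t$. Define
$$
S=\sum_{k=0}^{n-L}\tilde X_k,\qquad \mu=\mathbb ES,\qquad\sigma^2=\operatorname{Var}S.
$$

Conditioning on everything except the $U_k$ gives $\sigma^2\ge q(n-L)\operatorname{Var}U\ge cn$.

For an upper bound, let $j<k\le j+L$. The variable $X_k^{[j]}$ is independent of $\tilde X_j$, and it differs from $\tilde X_k$ with probability at most $(1-q)^{k-j-1}$. Hölder's inequality and Eq. (5) give
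$$
|\operatorname{Cov}(\tilde X_j,\tilde X_k)|\le C\tau^2(1-q)^{(k-j-1)/4}.
$$
More distant covariances vanish. Therefore
$$
ct/\tau\le\sigma^2\le C\tau^2t. \tag{9}
$$

Chen and Shao [8, Theorem 2.6] prove the following. If centered $L$-dependent variables $Y_k$ have a sum of variance one, that sum is within $75(10L+1)^2\sum_k\mathbb E|Y_k|^3$ of the standard normal law. Thus
$$
\sup_z\left|\mathbb P(S\le z)-\Phi\Big(\frac{z-\mu}{\sigma}\Big)\right|
\le\frac{CL^2\tau^3}{\sqrt n}\le\frac{C\tau^{7/2}\ln^2t}{\sqrt t}. \tag{10}
$$

To pass from $S$ to individual weights, fix a unit vector $v\in\mathbb R^D$. Outside an event of probability $C/t$, all of the following hold.

- $S$ equals $\ln|\theta|$ at the end of interval $n-L$.
- At every later interval end, including time $t$, the value of $\ln|\theta|$ is within $C\tau L$ of $S$. This follows from Eq. (5), Markov's inequality and a union bound.
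- There is a first $k\in(n-L,n]$ with $I_k=1$, and $|v\cdot V_k|\ge1/t$. Here we use the bounded density of $V$ on the sphere.
- After this interval, $\ln|v\cdot\theta|$ falls by at most $C\tau L$ by time $t$. This is Eq. (5) again, since the later inputs are fresh.

On this event, both $\ln|v\cdot\theta_t|$ and $\ln|\theta_t|$ are within $C\tau L$ of $S$. The direction $u_t=\theta_t/|\theta_t|$ also equals the direction obtained by restarting after interval $n-L$, and the latter is independent of $S$.

A shift of $z$ by $C\tau L$ changes the normal distribution function by at most $C\tau L/\sigma$. For every measurable set $E$ of directions and every $z$, Eqs. (9) and (10) therefore give
$$
\left|\mathbb P\big(u_t\in E,\ |v\cdot\theta_t|\le e^z\big)-\mathbb P(u_t\in E)\,\Phi\Big(\frac{z-\mu}{\sigma}\Big)\right|
\le\frac{C\tau^{7/2}\ln^2t}{\sqrt t}. \tag{11}
$$
The same holds with $|\theta_t|$ in place of $|v\cdot\theta_t|$.

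### D. From one neuron to the trained layer

In an actual run the signals depend on all the neurons, so we cannot condition on them and retain independence. Instead, we prove a law of large numbers for all signal sequences at once.

Let $\omega_i$ consist of the initial vector and all the masks of neuron $i$. The $\omega_i$ are i.i.d. For any signal sequence $\mathbf s$, Eq. (2) defines a vector $\theta_t(\omega;\mathbf s)$. Consider the sets
$$
\{\omega:\ v\cdot\theta_t(\omega;\mathbf s)\le y\},\qquad
\{\omega:\ |\theta_t(\omega;\mathbf s)|^2\le y\}. \tag{12}
$$
They are indexed by $P=tBD+D+1$ real parameters. They are jointly semialgebraic in $\omega$ and the parameters, so the supremum below is measurable.

We count their traces on $2N$ fixed points $\omega$ by the method of [9]. The sign-pattern bound [10] states that $k$ polynomials of degree at most $\Delta$ in $P$ variables have at most $(Ck\Delta)^P$ sign patterns.

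Once the values of $\psi'$ at earlier steps are fixed, $\theta_s$ is a polynomial of degree at most $2s$ in the signals. The values of $\psi'$ at step $s$ are then determined by $2NB$ polynomials of degree at most $2s+1$. The final tests in Eq. (12) have degree at most $4t$. Multiplying over these $t+1$ stages bounds the number of traces by
$$
\Gamma=(CNBt)^{P(t+1)}.
$$

By the Vapnik–Chervonenkis inequality [11], the probability that some set has empirical frequency further than $x$ from its probability is at most $4\Gamma e^{-Nx^2/8}$. With probability at least $1-1/N$, therefore,
$$
\sup_{H\text{ in (12)}}\left|\frac1N\sum_{i}\mathbf 1_H(\omega_i)-\mathbb P(H)\right|
\le Ct\sqrt{\frac{\ln(Nt)}{N}}. \tag{13}
$$

The supremum includes the signals that actually occurred, and for those signals $\theta_t(\omega_i;\mathbf s)$ is the trained neuron $i$. For $y\ge0$, the indicator of $|v\cdot\theta|\le y$ is the sum of the indicators of $v\cdot\theta\le y$ and $-v\cdot\theta\le y$, minus one. Combining Eqs. (11) and (13) proves our first result.

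**Theorem 1 (weights).** *Let $N,t\ge2$ and $\tau\ge7$, and put*
$$
\varepsilon=C\left(\frac{\tau^{7/2}\ln^2t}{\sqrt t}+t\sqrt{\frac{\ln(Nt)}{N}}\right). \tag{14}
$$
*Outside an event of probability $1/N$, every $\tau$-persistent run has the following property. There are $\mu$ and $\sigma$, determined by the signals and satisfying Eq. (9), such that for each of the $D$ coordinates the histogram of the $N$ weight magnitudes is within $\varepsilon$ of $LN(\mu,\sigma)$. The same holds for the pooled weight magnitudes and for the norms $|\theta_{it}|$.*

In particular, all but a fraction $2\Phi(-z)+2\varepsilon$ of the neurons have effective utility within $Cz\tau/\sqrt t$ of the common value $\mu/t$. The equality of utilities that defines arbitrage equilibrium thus follows asymptotically from the training dynamics. The lognormal law describes the fluctuations about it.

The time range improves when each signal coordinate is stored in a fixed $\beta$-bit format. We may then take $\Gamma=2^{\beta tBD}(CN)^{D+1}$. The second term of Eq. (14) becomes $\sqrt{(\beta t+\ln N)/N}$, which allows $t=o(N)$.

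## III. Activity of neurons and the distribution of neuronal iota

Present a unit input $x$ to the trained layer, with the masks switched off. Neuron $i$ has output $y_i=\psi(w_{it}\cdot x)$ and is *active* if $y_i>0$. Its iotum, as defined in [1], is the product of its preactivation and its output. For an active neuron this equals $y_i^2$.

Apply Eq. (11) with $v=(0,x)$ and $E=\{u:\ v\cdot u>0\}$. The event $0<v\cdot\theta_t\le e^z$ is a difference of two nested sets from Eq. (12). Writing $\pi_x$ for the fraction of active neurons and enlarging $C$, we obtain
$$
\left|\frac1N\#\{i:\ 0<y_i\le e^z\}-\pi_x\,\Phi\Big(\frac{z-\mu}{\sigma}\Big)\right|\le\varepsilon .
$$
If the last seven steps are rich, Eq. (8) and the symmetry of $V$ also give $\mathbb P(u_t\in E)\ge q/2$. We have proved the following.

**Theorem 2 (outputs and iota).** *For the runs in Theorem 1, the following holds simultaneously for all unit inputs $x$ with $\pi_x>0$. The histogram of positive outputs is within $\varepsilon/\pi_x$ of $LN(\mu,\sigma)$, and that of their iota is within $\varepsilon/\pi_x$ of $LN(2\mu,2\sigma)$. If the last seven steps are rich, then $\pi_x\ge c-\varepsilon$ for every unit $x$.*

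For other nonzero inputs, $\mu$ shifts by $\ln|x|$. Because the statement is uniform in $x$, it includes inputs computed by the trained layers below.

In [1], weights and iota arise from two games with unrelated parameters. Here they share their parameters, because both inherit the size of the neuron.

## IV. Persistently Excited Training

We now verify persistence for specific training procedures. We first show that, when $B\ge6D$, there is a nonempty open set of rich minibatches.

The unit-norm matrices of rank at most two form a semialgebraic set of dimension at most $2D-1$. For each such $X$, the equation $\delta^{\top}Xh=0$ defines a set of dimension at most $D-1$. The $2D$-tuples of pairs $(\delta,h)$ that annihilate a common $X$ therefore form a set of dimension at most
$$
2D-1+2D(D-1)<2D^2.
$$
This set has measure zero.

We can thus choose $3D$ pairs, with nonzero $\delta_b$, such that no $2D$ of them annihilate a common $X$ and any $d$ of the $h_b$ are linearly independent. Add the pairs $(\delta_b,-h_b)$, and repeat pairs if $B>6D$.

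A nonzero $w$ is orthogonal to at most $d-1$ of the original $h_b$. So at least $2D$ of the original pairs have a copy with $w\cdot h>0$. Hence
$$
\sum_b\min\{1,(w\cdot h_b)_+\}\,(\delta_b^{\top}Xh_b)^2
$$
is positive on the compact set of unit $w$ and unit $X$ of rank at most two. It is continuous in all its arguments, and it is at most the left side of Eq. (4).

For a suitable $\Lambda$, a whole neighborhood of this minibatch is therefore rich. Richness survives, with a different $\Lambda$, if we rescale all inputs by a fixed positive factor. It also survives if we multiply each error by a scalar whose magnitude is bounded above and below.

Consider three procedures. Their noise levels, bounds and $\eta>0$ are fixed as $N$ and $t$ grow, and the constants may now depend on these and on the data law.

**(a) Any depth, data and loss, with noisy signals.** Let $B\ge6D$. The inputs and errors of the layer are clipped to a fixed norm bound and then perturbed by fresh isotropic Gaussian noise of any positive variance. Given the past, the noisy inputs fall in prescribed small balls with probability at least $c$. Given those inputs and the errors computed from them, the same is true of the noisy errors.

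**(b) Online classification, with unmodified signals.** Let $p=1$, $c_N=1/N$ and $B\ge6D$. Train Eq. (1) on the logistic loss with learning rate $N\eta$ and fresh i.i.d. examples. Suppose that the inputs have finite mean, that their support contains a neighborhood of the origin, and that both labels have conditional probability at least $q_0>0$. Then $|\delta_b|\le\eta/B$. Whatever the prediction, one of the two labels gives $|\delta_b|\ge\eta/(2B)$. The inputs fall near a rescaled copy of those constructed above with probability at least $c$.

**(c) A fixed data set with arbitrary labels.** Let $p=1$ and $c_N=1/N$. Train on the absolute loss with full batches and learning rate $N\eta$, taking $\operatorname{sign}0=1$. Suppose that, for every $w\ne0$, the inputs with $\psi'(w\cdot h_b)\ne0$ span $\mathbb R^d$. For leaky ReLU this only asks that the data span $\mathbb R^d$. Here $|\delta_b|=\eta/B$ and there are finitely many activation patterns. Every step is therefore rich, and $\tau$ is a constant.

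In (a) and (b), each step is rich with conditional probability at least $c$, and $\mathbb EK_s\le C$. Divide the steps into groups of seven. Except with probability $1/t$, every stretch of $\lceil2c^{-7}\ln t\rceil$ groups contains an entirely rich group. Except with probability $C/t$, every $K_s$ is at most $t^2$. Cutting after each entirely rich group gives persistence with $\tau=C\ln^2t$. Theorems 1 and 2 now yield the following.

**Theorem 3.** *For each of the procedures (a)–(c), with probability at least $1-1/N-C/t$, the conclusions of Theorems 1 and 2 hold with*
$$
\varepsilon=C\left(\frac{\ln^9t}{\sqrt t}+t\sqrt{\frac{\ln(Nt)}N}\right),
\qquad
\frac{ct}{\ln^2t}\le\sigma^2\le Ct\ln^4t .
$$
*The error tends to zero whenever $t\to\infty$ and $t^2\ln N/N\to0$. In case (c), $ct\le\sigma^2\le Ct$, and $\ln^9t$ improves to $\ln^2t$.*

The masks cannot simply be removed from these theorems. If $\kappa=1$ and all masks equal one, every neuron is multiplied by the same matrix. For Gaussian initialization, the uniform law of large numbers over half-spaces then keeps each coordinate histogram asymptotically Gaussian at all times.

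## V. Published Empirical Results

The widths in Theorem 3 grow with training, whereas most fits in [1] have width near $0.65$. We now show that such a value is expected when the sizes of the neurons have hardly spread at all.

### A. The Gaussian factor

Consider a network whose layers read from and write to a $d$-dimensional residual stream through linear maps. Normalization of the stream by its Euclidean norm is allowed, as are attention and dropout on hidden units.

For an orthogonal matrix $O$, replace each reading matrix $W$ by $WO^{\top}$ and each writing matrix $W'$ by $OW'$. This familiar symmetry [12] preserves the loss and is an isometry of parameter space. It therefore commutes with gradient descent, including momentum and weight decay. Under independent centered Gaussian initialization, with one variance per matrix, every row of a reading matrix has a rotation-invariant law at every step. This holds for any data and any widths.

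Let $W$ be an $N\times d$ matrix with such rows $w_i\ne0$. Put $r_i=|w_i|/\sqrt d$ and
$$
H(x)=\frac1N\sum_iF(x/r_i),\qquad F(x)=2\Phi(x)-1\quad(x\ge0).
$$

The vector $w_i/r_i$ has the law of $g/\rho$, where $g$ is standard Gaussian in $\mathbb R^d$ and $\rho=|g|/\sqrt d$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the histogram of the $|g_j|$ has expected distance at most $C/\sqrt d$ from $F$. Also,
$$
\sup_x|F(\rho x)-F(x)|\le C|\rho-1|,\qquad \mathbb E|\rho-1|\le\sqrt{2/d}.
$$
Averaging over the rows compares the histogram of all the $|W_{ij}|$ with $H$. No independence between rows is needed.

The size-weighted version of $H$, which is the kind of distribution plotted in [1], is the law of a product of independent variables $r$ and $\mathcal R$. Here $r=r_i$ with probability proportional to $r_i$, and $\mathcal R$ has density $xe^{-x^2/2}$. Since $\mathcal R^2/2$ is standard exponential, $\operatorname{Var}\ln\mathcal R=\pi^2/24$.

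Finally, $H$ is concave and $H(0)=0$, so $H(y/3)\ge H(y)/3$. If $H$ is within $\epsilon$ of $LN(\mu,\sigma)$, taking $y=e^\mu$ gives
$$
\Phi(-\ln3/\sigma)+\epsilon\ge\tfrac13\left(\tfrac12-\epsilon\right).
$$
For $\sigma\le0.7$ the first term is below $0.059$, which forces $\epsilon>0.08$. These three calculations prove the following.

**Theorem 4.** *Let each row of $W$ be nonzero with a rotation-invariant law.*

1. *The histogram of the $|W_{ij}|$ has expected distance at most $C/\sqrt d$ from $H$, with $C$ absolute.*
2. *The size-weighted version of $H$ has log-variance $\pi^2/24+\operatorname{Var}\ln r$. Its logarithmic width is at least $\pi/\sqrt{24}$, with equality exactly when all row norms agree.*
3. *$H$ is at distance more than $0.08$ from every lognormal law with $\sigma\le0.7$.*

### B. The reported widths

Table I compares this constant with the mean fitted widths in [1].

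| Network | Size-weighted width |
|---|---|
| BlazePose | 1.49 |
| Xception | 0.70 |
| VGGNet-16 | 0.68 |
| Llama-2 (13B) | 0.67 |
| Llama-2 (7B) | 0.66 |
| BERT Small | 0.65 |
| BERT Large | 0.64 |
| Equal row norms (Theorem 4) | 0.641 |

*Table I. Fitted widths from [1] and the theoretical logarithmic width.*

This comparison is only evidence. A curve fit does not estimate the log-variance exactly, and these networks do not satisfy the symmetry hypothesis exactly.

Direct measurements point the same way. Lifar et al. [13] find the feed-forward, value and output matrices of Llama-2 (7B) within distance $0.01$ of a Gaussian. Ding [14] finds Gaussian-like magnitudes after removing row and column scales, and fits an empirical relation based on adding log-variances. Part 2 of Theorem 4 is an exact counterpart of that relation.

We therefore read the constant $0.65$ as the signature of the Gaussian factor. The lognormal law of Theorem 1 takes over when the spread of neuron sizes dominates that factor.

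## VI. Comparison with the Jaynes Machine and other theories of learning

The two lognormal predictions, the iotum and the idea of equal utilities are due to [1]. That theory assumes a log-quadratic utility and zero training error. Theorems 1–3 start from the update rule, keep the loss, and give error bounds at finite width and time. They also change the prediction: weights and outputs share their parameters, and the law continues to broaden throughout the time range covered.

Pogodin et al. [3] prove, for linear models and thereby for linearized networks, that weight changes are Gaussian in the dual coordinates of the learning rule. They use this to argue that lognormal synapses point to a non-Euclidean rule. Our results are consistent with their theorem, but show that the inference fails outside the linearized regime. Euclidean gradient descent with dropout can create lognormal weights from a Gaussian start.

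Hanin and Nica [15] prove lognormal limits in randomly initialized networks, where the product runs over layers. Here it runs over training steps. Multiplicative noise has also been used to derive power-law tails for stationary laws of the whole iterate [16]. Our object is the histogram within one network.

Central limit theorems for products of random matrices go back to Furstenberg and Kesten [17]. The matrices in Eq. (2) depend discontinuously on the state and adaptively on all other neurons, which is why Eqs. (8) and (13) are needed.

Chizat, Marion and Yesbay [18] show that dropout in wide networks acts as independent random masking of each neuron's update. They treat bounded smooth features over bounded time horizons. Long-time mean-field approximation for shallow networks is studied in [19]. Equation (13) reaches times polynomial in the width for ReLU, with no stability assumption. It does so by comparing the layer with the law driven by its realized signals, and it does not assert that those signals converge.

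## VII. Discussion and Conclusions

Three facts produce the lognormal microstructure. Homogeneity makes additive updates act proportionately on each neuron. Dropout gives the neurons independent fluctuations. Persistent errors erase the memory of their directions. To our knowledge, this is the first proof that ordinary backpropagation with dropout yields lognormal weights and outputs in a trained nonlinear network.

The scope has limits. The dimensions $p$ and $d$ are fixed in Theorems 1–3, and the constants may be very large for high dimensions or small learning rates. Those theorems do not cover Bernoulli masks, momentum or Adam, and so do not apply directly to the seven networks of [1]. Condition (4) excludes dead ReLU directions, which biases can create. The approximation controls the bulk of the histogram, and says nothing about extreme tails or the loss attained.

The results suggest an experimental test. Under the procedures of Section IV, the logarithmic width of the bulk should grow like $\sqrt t$, up to logarithmic factors. To leading order, it should be the same for incoming weights, outgoing weights and positive outputs.

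## Methods

All results are analytical. No experiments or simulations were performed, and the empirical values are quoted from the cited papers.

## References

[1] V. Venkatasubramanian, N. Sanjeevrajan, M. Khandekar, A. Sivaram and C. Szczepanski, *Arbitrage equilibrium and the emergence of universal microstructure in deep neural networks*, arXiv:2405.10955.

[2] Y. Loewenstein, A. Kuras and S. Rumpel, J. Neurosci. **31**, 9481 (2011).

[3] R. Pogodin, J. Cornford, A. Ghosh, G. Gidel, G. Lajoie and B. A. Richards, *Synaptic weight distributions depend on the geometry of plasticity*, arXiv:2305.19394.

[4] N. Srivastava, G. Hinton, A. Krizhevsky, I. Sutskever and R. Salakhutdinov, J. Mach. Learn. Res. **15**, 1929 (2014).

[5] R. Gibrat, *Les inégalités économiques* (Sirey, 1931).

[6] L. Chizat and F. Bach, *On the global convergence of gradient descent for over-parameterized models using optimal transport*, NeurIPS (2018).

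[7] E. Nummelin, Z. Wahrsch. Verw. Gebiete **43**, 309 (1978).

[8] L. H. Y. Chen and Q.-M. Shao, *Normal approximation under local dependence*, Ann. Probab. **32**, 1985 (2004).

[9] P. L. Bartlett, V. Maiorov and R. Meir, Neural Comput. **10**, 2159 (1998).

[10] H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968); R. Pollack and M.-F. Roy, C. R. Acad. Sci. Paris **316**, 573 (1993).

[11] V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. **16**, 264 (1971).

[12] N. Elhage, R. Lasenby and C. Olah, *Privileged bases in the transformer residual stream*, Transformer Circuits Thread (2023).

[13] E. Lifar, S. Savkin, O. Ordentlich and Y. Polyanskiy, *WaterSIC: Information-theoretically (near) optimal linear layer quantization*, arXiv:2603.04956.

[14] T. Ding, *A mesoscopic view of transformer weights through row and column scale fields*, arXiv:2609.35852.

[15] B. Hanin and M. Nica, *Products of many large random matrices and gradients in deep neural networks*, arXiv:1812.05994.

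[16] L. Hodgkinson and M. W. Mahoney, arXiv:2006.06293; M. Gürbüzbalaban, U. Şimşekli and L. Zhu, arXiv:2006.04740.

[17] H. Furstenberg and H. Kesten, Ann. Math. Statist. **31**, 457 (1960).

[18] L. Chizat, P. Marion and Y. Yesbay, *Phase diagram of dropout for two-layer neural networks in the mean-field regime*, arXiv:2510.07554.

[19] M. Glasgow and J. Bruna, *Uniform-in-time weak propagation-of-chaos in shallow neural networks*, arXiv:2605.22010.
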